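\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,cite}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\capa}{cap}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\kappa}{\varkappa}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fb}{\mathfrak b}
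\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}

\begin{document}

\title[$\delta'$-like potentials of variable strength]
{Schr\"odinger operators with $\delta'$-like potentials of variable strength concentrated near hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operators $H_\eps=-\Delta+W+V_\eps$ in $\Real^d$, $d\ge2$, where $V_\eps$ has size $\eps^{-2}$, is supported in the $\eps$-neighbourhood of a closed hypersurface $\Sigma$, and has a profile that varies along $\Sigma$. They include regularizations of $-\Delta+W+a\partial_\nu\delta_\Sigma+b\delta_\Sigma$ with variable $a$ and $b$. We prove that, along a set of $\eps$ of density one at zero, $H_\eps$ converges in the strong resolvent sense to an explicit operator. The limit has transmission conditions on the set $Z\subset\Sigma$ where the profile is resonant and Dirichlet conditions elsewhere. No regularity of $Z$ is assumed. In the plane the convergence holds in the norm resolvent sense. For smooth profiles, strong convergence needs no exceptional values of $\eps$ if $Z$ is polar or $Z=\Sigma$. Every other closed set is, up to a polar set, the resonance set of a smooth $\delta'$-like potential for which $H_\eps$ has no limit as $\eps\to0$.
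\end{abstract}

\maketitle

\section{Introduction}

A Hamiltonian with an interaction supported by a hypersurface replaces a thin layer of strong forces by a transmission condition. Such solvable models are used for leaky quantum wires, thin shells and interfaces in heterostructures. To justify a model, one has to obtain it as a limit of ordinary Schr\"odinger operators as the thickness of the layer tends to zero.

For the operator $-\Delta+b\delta_\Sigma$ this has been done. Potentials of size $\eps^{-1}$, squeezed to a hypersurface $\Sigma$, produce the $\delta$-interaction in the norm resolvent sense, and the strength $b$ may be any bounded function \cite{AGS,BEHL}. More singular interactions on hypersurfaces can be defined by boundary conditions \cite{BLL,ER}, but these definitions do not say which layers they describe.

The next case is the pseudo-Hamiltonian
\begin{equation}\label{Pseudo}
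 -\Delta+W+a\,\partial_\nu\delta_\Sigma+b\,\delta_\Sigma ,
\end{equation}
where $W$ is a regular potential and $a$, $b$ are functions on $\Sigma$. Its regularizations have size $\eps^{-2}$. On the line they converge in the norm resolvent sense, and the limit is governed by zero-energy resonances of the profile. A resonant profile is partially transparent, and any other profile acts as a Dirichlet wall \cite{CAZEG,GM,G12,GH}.

Golovaty \cite{G} posed the problem of finding solvable models for \eqref{Pseudo} in the plane. He treated potentials whose leading profile is the same at all points of the curve, which corresponds to a constant $a$, and found transmission conditions that involve the curvature. He proved that each eigenvalue of the model is approximated by eigenvalues of $H_\eps$, and that nonzero weak limits of eigenfunctions are eigenfunctions of the model. He also observed that the operators $H_\eps$ need not be uniformly semibounded and that their eigenvalues can accumulate at any real point. To our knowledge \cite{G} is the closest earlier work, and variable $a$ has not been treated.

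A variable profile changes the nature of the problem. It is resonant on a subset $Z$ of $\Sigma$, which can be an arbitrary closed set even for smooth $a$. The transverse problem degenerates as one approaches $Z$, so the terms of the usual asymptotic expansion blow up. Moreover, the layer carries surface waves whose wavelength can be as short as $\eps$, and these couple to the bulk at the edge of $Z$. Because of these waves there is no uniform lower bound, so monotone and variational convergence of forms are not available.

In this paper we find the model for variable $a$ and $b$ in every dimension $d\ge2$. We show that $H_\eps$ converges to it in the strong resolvent sense along a set of $\eps$ of density one (Theorem~\ref{ThmStrong}). In the plane the convergence holds in norm (Theorem~\ref{ThmNorm}), so for most thicknesses there is no spurious spectrum in any given bounded interval. We then determine the resonance sets for which the exceptional values of $\eps$ can be dispensed with (Theorem~\ref{ThmSharp}).

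The main idea is to give the thickness complex values. After a change of variables and a conjugation close to the identity, the form of $\eps(H_\eps-z)$ is holomorphic in $\eps$ and has a positive imaginary part when $\Im\eps>0$. The Poisson formula then shows that, on average over real $\eps$, the resolvent obeys the estimate it would obey if $H_\eps$ were uniformly semibounded. This step is a form of spectral averaging, known from the theory of random operators \cite{SW,CH}, with the thickness in the role of the coupling constant.

Estimates that hold for most values of a parameter are known in scattering theory \cite{LSW}, and failure of convergence along special sequences of thicknesses or radii occurs for negative materials \cite{CCN}. Large coupling limits without a sign condition were recently studied in \cite{Koke}. There convergence along all values of the parameter is obtained under additional hypotheses on the limit operator. Theorem~\ref{ThmSharp} shows that in our problem such convergence fails in general.

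\section{Statement of Problem and Main Results}

Let $\Omega^-\subset\Real^d$, $d\ge2$, be a bounded domain with a connected smooth boundary $\Sigma$. Let $\Omega^+$ be its exterior and $\nu$ the unit normal pointing into $\Omega^+$. Near $\Sigma$ we write $x=s+r\nu(s)$ with $s\in\Sigma$, and we set $\omega_\eps=\{|r|<\eps\}$. We denote by $\kappa$ the trace of the shape operator $\mathcal K=-d\nu$, and by $u^\pm$ the traces of $u$ on $\Sigma$ from $\Omega^\pm$. Put $\cI=(-1,1)$ and $Q=\Sigma\times\cI$.

The capacity of a compact set $K\subset\Sigma$ is
\[
 \capa K=\inf\big\{\|v\|^2_{W_2^{1/2}(\Sigma)}\colon v\ge1 \text{ a.e.\ near }K\big\}.
\]
A countable union of compact sets of zero capacity is called \emph{polar}. By the trace theorem, these sets are polar in the sense of classical potential theory in $\Real^d$. Compact polar sets have zero capacity, and submanifolds of dimension at most $d-2$ are polar \cite{AH}.

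We consider in $L^2(\Real^d)$ the self-adjoint operators $H_\eps=-\Delta+W+V_\eps$, where $W\in L^\infty_{loc}(\Real^d)$ is real and bounded below, $V_\eps=0$ outside $\omega_\eps$, and
\begin{equation}\label{Veps}
 V_\eps\big(s+r\nu(s)\big)=\eps^{-2}V(s,r/\eps)+\eps^{-1}U(s,r/\eps),\qquad |r|<\eps .
\end{equation}
Here $V,U\in L^\infty(Q)$ are real. We assume that the map $s\mapsto V(s,\cdot)\in L^\infty(\cI)$ is locally Lipschitz outside a closed polar set $\Sigma_0$. Thus $V$ may jump across a finite number of smooth hypersurfaces of $\Sigma$.

The main example is
\begin{equation}\label{DeltaPrime}
 V=a(s)V_0(n),\qquad V_0\in C_0^\infty(\cI),\quad \int_\cI V_0\,dn=0,\quad \int_\cI nV_0\,dn=-1 .
\end{equation}
If $U=(b-a\kappa)U_0(n)$ and $\int_\cI U_0\,dn=1$, then $V_\eps\to a\partial_\nu\delta_\Sigma+b\delta_\Sigma$ in the sense of distributions.

Let $h(s,n)$ be the solution of
\[
 -\partial_n^2h+V(s,n)h=0,\qquad h(s,-1)=1,\quad\partial_nh(s,-1)=0,
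\]
and set
\[
 \theta=h(\cdot,1),\qquad \beta=\partial_nh(\cdot,1),\qquad
 \Upsilon=\tfrac12(\theta^2-1)\kappa+\int_\cI Uh^2\,dn .
\]
We call $Z=\{s\in\Sigma\colon\beta(s)=0\}$ the \emph{resonance set}. It consists of the points $s$ at which $-\frac{d^2}{dn^2}+V(s,\cdot)$ has a zero-energy resonance on the line. Note that $\theta\ne0$ on $Z$.

Let $\cW=\{u\in W_2^1(\Real^d\setminus\Sigma)\colon |W|^{1/2}u\in L^2\}$. By the trace inequality, the form
\begin{gather*}
 \fh[u]=\int_{\Real^d\setminus\Sigma}\big(|\nabla u|^2+W|u|^2\big)\,dx+\int_Z\Upsilon|u^-|^2\,ds,\\
 \dom\fh=\{u\in\cW\colon u^+=\theta u^-\text{ and }\beta u^-=0\text{ a.e.\ on }\Sigma\}
\end{gather*}
is closed and semibounded. The associated self-adjoint operator $\cH$ acts as $-\Delta+W$ off $\Sigma$ and realizes the conditions
\begin{equation}\label{Conds}
 u^+=\theta u^-,\quad \theta\partial_\nu u^+-\partial_\nu u^-=\Upsilon u^-\quad\text{on }Z,
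 \qquad u^+=u^-=0\quad\text{on }\Sigma\setminus Z .
\end{equation}
For $d=2$ and $V$ independent of $s$, these are the conditions of \cite{G}. If $Z$ has measure zero, then $\cH$ is the operator $\cD$ with Dirichlet conditions on both sides of $\Sigma$.

A measurable set $\cE\subset(0,1)$ has \emph{density one} if $|\cE\cap(0,\delta)|/\delta\to1$ as $\delta\to0$. Our main results are the following.

\begin{thm}\label{ThmStrong}
There is a set $\cE$ of density one such that $H_\eps\to\cH$ in the strong resolvent sense as $\cE\ni\eps\to0$.
\end{thm}

\begin{thm}\label{ThmNorm}
If $d=2$, there is a set $\cE$ of density one such that $H_\eps\to\cH$ in the norm resolvent sense as $\cE\ni\eps\to0$.
\end{thm}

In particular, in the plane the spectral projections of $H_\eps$ converge in norm along $\cE$ for every bounded interval whose endpoints are not in $\sigma(\cH)$. Hence isolated eigenvalues converge together with their multiplicities and eigenspaces. The proof of Theorem~\ref{ThmNorm} uses $d=2$ in an essential way, and we make no claim about norm convergence for $d\ge3$.

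\begin{thm}\label{ThmSharp}
(i) Let $V,U\in C^\infty(\overline Q)$. If $Z$ is polar or $Z=\Sigma$, then $H_\eps\to\cH$ in the strong resolvent sense as $\eps\to0$, with no exceptional values.

(ii) Let $K\neq\Sigma$ be a closed subset of $\Sigma$ that is not polar, and let $V_0$ be as in \eqref{DeltaPrime}. There is $a\in C^\infty(\Sigma)$ such that, for $V=aV_0$ and $U=0$, the set $Z$ is the union of $K$ and a polar set, and $H_\eps$ has no limit in the strong resolvent sense as $\eps\to0$.
\end{thm}

\begin{rem}\label{RemRes}
The numbers $\alpha$ for which $\alpha V_0$ is resonant form an infinite discrete set $\mathcal R\ni0$, see \cite{GM,G12}. For the profile \eqref{DeltaPrime} we have $Z=a^{-1}(\mathcal R)$. If $a$ is smooth and has no critical values in $\mathcal R$, then $Z$ is polar and the limit is $\cD$. If $d=2$, $b=0$, and $a$ equals $\alpha\notin\mathcal R$ on an arc and zero elsewhere, then the model is the Dirichlet screen on that arc.
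\end{rem}

\begin{rem}
Theorem~\ref{ThmNorm} needs an exceptional set for every profile \eqref{DeltaPrime} with smooth $a\not\equiv0$. Indeed, $-\frac{d^2}{dn^2}+a(s)V_0$ has a negative eigenvalue on the line when $a(s)\neq0$. Test functions of the form $\phi(s)\psi(r/\eps)$ then show that each min-max value of $H_\eps$ tends to $-\infty$. These values are continuous in $\eps$, so every sufficiently negative number is an eigenvalue of $H_\eps$ for a sequence $\eps\to0$.
\end{rem}

\section{Preliminaries}

Fix $r_0>0$ such that the coordinates $(s,r)$ are regular in the closure of $\omega=\omega_{r_0}$. Strong and norm resolvent convergence are unaffected when the same bounded real potential is added to all the operators. We therefore assume from now on that
\[
 W\ge0,\qquad W=0\ \text{ in }\omega ,
\]
and we set $\|u\|_\cW^2=\int(|\nabla u|^2+(W+1)|u|^2)\,dx$. Forms are linear in the first argument. The letters $c$, $C$ denote positive constants independent of the small parameters.

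For $\lambda>0$ and $g^\pm\in W_2^{1/2}(\Sigma)$, let $E_\lambda(g^-,g^+)\in\cW$ be the solution of $(-\Delta+W+\lambda)u=0$ in $\Omega^\pm$ with $u^\pm=g^\pm$. We write $E=E_1$. Then
\begin{equation}\label{Poisson}
 \|E_\lambda g\|_\cW\le C\|g\|_{W_2^{1/2}},\qquad
 c\|g\|_{W_2^{-1/2}}\le\|E_\lambda g\|_{L^2}\le C\|g\|_{W_2^{-1/2}} .
\end{equation}
The second pair of inequalities follows from Green's formula. Up to signs, the adjoint of $E_\lambda$ sends $f$ to the two normal derivatives of $(\cD+\lambda)^{-1}f$, and this map is bounded from $L^2$ onto $W_2^{1/2}(\Sigma)^2$.

\begin{lem}\label{LemPolar}
Let $K$ be a compact polar set and $g\in W_2^{1/2}(\Sigma;\mathbb C^m)$. There are scalar functions $0\le\phi_j\le1$, each vanishing near $K$, such that $\phi_jg\to g$ in $W_2^{1/2}$.
\end{lem}
\begin{proof}
We use the double integral expression for the norm. By dominated convergence, the truncations $g\min(1,k/|g|)$ tend to $g$. So we may assume that $g$ is bounded. Take $0\le v_j\le1$ with $v_j=1$ near $K$ and $v_j\to0$ in $W_2^{1/2}$ and a.e. The inequality
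\[
 |v_jg(s)-v_jg(s')|\le\|g\|_\infty|v_j(s)-v_j(s')|+v_j(s')|g(s)-g(s')|
\]
shows that $v_jg\to0$ in $W_2^{1/2}$. Put $\phi_j=1-v_j$.
\end{proof}

We now transfer $H_\eps$ to a fixed space. Choose a real $\chi\in C_0^\infty(-r_0,r_0)$ equal to $1$ near zero. Let $\Phi_\eps(s,r)=(s,r+\eps\chi(r)\sgn r)$ in $\omega$ and $\Phi_\eps(x)=x$ elsewhere. For small $\eps>0$ this is a diffeomorphism of $\Real^d\setminus\Sigma$ onto $\Real^d\setminus\overline\omega_\eps$. We say that a function $y$ on $\Real^d$ is \emph{represented} by the pair $\bu=(u,w)$ if
\[
 u=y\circ\Phi_\eps,\qquad w(s,n)=y\big(s+\eps n\nu(s)\big),\quad (s,n)\in Q .
\]
Let $Y=L^2(\Sigma;W_2^1(\cI))$ and
\[
 X_0=\{(u,w)\in\cW\times Y\colon w(\cdot,\pm1)=u^\pm\},\qquad
 X=\{(u,w)\in X_0\colon\nabla_sw\in L^2(Q)\}.
\]
The form domain of $H_\eps$ is represented by $X$. For complex $\eps$ we set
\[
 \|\bu\|_\eps^2=\|u\|_\cW^2+\|w\|_Y^2+|\eps|\,\|\nabla_sw\|^2_{L^2(Q)} .
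\]
Then $\|\cdot\|_0$ is a Hilbert norm on $X_0$, and $\|\cdot\|_\eps$ is one on $X$ for $\eps\ne0$.

Let $\fq_\eps$ and $\fm_\eps$ be the form of $H_\eps$ and the scalar product of $L^2(\Real^d)$, written in terms of pairs. In $\omega$ we have $dx=J\,ds\,dr$ and $|\nabla y|^2=|\partial_ry|^2+\langle G\nabla_sy,\nabla_sy\rangle$, where
\[
 J(s,r)=\det(1-r\mathcal K)=1-r\kappa+O(r^2),\qquad G(s,r)=(1-r\mathcal K)^{-2}.
\]
The layer contributes to $\fq_\eps[\bu]$ the term
\[
 \int_Q\Big(\eps^{-1}\big(|\partial_nw|^2+V|w|^2\big)+U|w|^2
 +\eps\langle G(s,\eps n)\nabla_sw,\nabla_sw\rangle\Big)J(s,\eps n)\,ds\,dn .
\]
The exterior contributes $\int(|\nabla u|^2+W|u|^2)\,dx$ and an error bounded by $C|\eps|\|u\|_\cW^2$. Since $W=0$ in $\omega$, all coefficients are rational functions of $\eps$. Thus $\fq_\eps$ and $\fm_\eps$ extend holomorphically to a punctured disc $0<|\eps|<\eps_0$, and
\begin{equation}\label{Expansion}
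 \fq_\eps=\eps^{-1}\fb+\fq_0+\eps\ft+O(|\eps|),\qquad \fm_\eps=\fm_0+O(|\eps|).
\end{equation}
Here $O(\eta)$ stands for a form bounded by $C\eta\|\bu\|_\eps\|\bv\|_\eps$, and
\begin{gather*}
 \fb[\bu]=\int_Q\big(|\partial_nw|^2+V|w|^2\big),\qquad
 \ft[\bu]=\int_Q|\nabla_sw|^2,\qquad \fm_0[\bu]=\int_{\Real^d}|u|^2,\\
 \fq_0[\bu]=\int_{\Real^d\setminus\Sigma}\big(|\nabla u|^2+W|u|^2\big)
 +\int_Q\Big(U|w|^2-n\kappa\big(|\partial_nw|^2+V|w|^2\big)\Big).
\end{gather*}
The forms $\fb$, $\fq_0$, $\fm_0$ are symmetric and bounded on $X_0$. In general $\fb$ is indefinite.

\begin{lem}\label{LemKernel}
The space $N=\{\bu\in X_0\colon\fb(\bu,\bv)=0\text{ for all }\bv\in X\}$ consists of the pairs $(u,u^-h)$ with $u\in\dom\fh$. On $N$ we have $\fq_0[\bu]=\fh[u]$.
\end{lem}
\begin{proof}
Every smooth function on $\overline Q$ is the second component of an element of $X$. So $\bu\in N$ if and only if, for a.e.\ $s$, the function $w(s,\cdot)$ solves $-w''+Vw=0$ with $w'(\pm1)=0$. This means that $w=u^-h$ and $\beta u^-=0$, and then $u^+=\theta u^-$. For $s\in Z$ we have
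\[
 \int_\cI n\big(h'^2+Vh^2\big)\,dn=\int_\cI n(hh')'\,dn=-\tfrac12(\theta^2-1),
\]
which gives the second assertion.
\end{proof}

\section{Complex Thickness and Quasimodes}

\subsection{A multiplier}
The form $\fq_0$ is not semibounded in terms of $\fm_0$, because of its integral over $Q$. We will repair this by a conjugation built from the following operator.

\begin{lem}\label{LemMult}
There is a linear operator $P(u,w)=(\tilde u,\tilde w)$ on $X$, independent of $\eps$, such that
\begin{gather*}
 \|P\bu\|_\eps\le C|\eps|^{-1/2}\|\bu\|_\eps,\qquad \|\tilde w\|_Y\le C\|w\|_Y,\\
 \Re\fb(\bu,P\bu)\ge\|w\|_Y^2-C\|u^-\|^2_{L^2(\Sigma)} .
\end{gather*}
\end{lem}
\begin{proof}
Let $\rho=(2\|V\|_\infty+1)^{1/2}$ and
\[
 (Bw)(s,n)=-\int_n^1(t-n)e^{-2\rho t}w(s,t)\,dt .
\]
Then $-\partial_n^2Bw=e^{-2\rho n}w$, and $Bw=\partial_nBw=0$ at $n=1$. Young's inequality with the kernel $te^{-\rho t}$ gives $\|e^{\rho n}Bw\|\le\rho^{-2}\|e^{-\rho n}w\|$, the norms being those of $L^2(Q)$. Integrating by parts in $n$, we obtain
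\begin{align*}
 \Re\int_Q\big(\partial_nw\,\overline{\partial_nBw}+Vw\,\overline{Bw}\big)
 &\ge\tfrac12\|e^{-\rho n}w\|^2-C\|u^-\|_{L^2(\Sigma)}\|w\|\\
 &\ge c\|w\|^2-C\|u^-\|^2_{L^2(\Sigma)} .
\end{align*}
Also $\fb[\bu]\ge\|w\|_Y^2-(\|V\|_\infty+1)\|w\|^2$. Hence the last assertion holds with
\[
 \tilde w=w+LBw,\qquad \tilde u=u+L\,E\big(Bw(\cdot,-1),0\big)
\]
for a large constant $L$. The operator $B$ commutes with $\nabla_s$, so
\[
 \|Bw(\cdot,-1)\|_{W_2^1(\Sigma)}\le C(\|w\|+\|\nabla_sw\|)\le C|\eps|^{-1/2}\|\bu\|_\eps .
\]
The first two assertions follow from this and \eqref{Poisson}.
\end{proof}

By Lemma~\ref{LemMult} and the trace inequality, we can fix first $M>0$ and then $\lambda>0$ so large that
\begin{equation}\label{Coercive}
 \fa[\bu]:=\fq_0[\bu]+\lambda\fm_0[\bu]+2M\Re\fb(\bu,P\bu)\ge\tfrac12\|\bu\|_0^2,\qquad\bu\in X .
\end{equation}
We fix $z=-\lambda-i$.

\subsection{Averaging over the thickness}
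Let $D_\delta$ be the disc $|\eps-\frac32\delta|\le\delta$ in the complex plane. For $\eps\in D_\delta$ we have $\Re\eps\ge|\eps|/2$, and the norms $\|\cdot\|_\eps$ and $\|\cdot\|_\delta$ are uniformly equivalent. The next estimate is the key to Theorems~\ref{ThmStrong} and~\ref{ThmNorm}. It holds for all bounded $V$ and $U$.

\begin{prop}\label{PropAverage}
Let $\delta$ be small. Let $\ell_\eps$ be a family of antilinear functionals on $X$, holomorphic near $D_\delta$, such that $|\ell_\eps(\bv)|\le\eta\|\bv\|_\delta$ for $\eps\in D_\delta$. For real $\eps$, let $y_\eps$ be the function represented by the solution $\by_\eps\in X$ of
\begin{equation}\label{EqY}
 (\fq_\eps-z\fm_\eps)(\by_\eps,\bv)=\ell_\eps(\bv),\qquad\bv\in X .
\end{equation}
Then
\[
 \frac1\delta\int_\delta^{2\delta}\|y_\eps\|^2_{L^2(\Real^d)}\,d\eps\le C\eta^2,
\]
where $C$ does not depend on $\delta$ or on the family.
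\end{prop}
\begin{proof}
Since $z\notin\Real$, equation \eqref{EqY} is uniquely solvable for real $\eps$. Put $T_\eps=1+\eps MP$. By Lemma~\ref{LemMult}, the operator $T_\eps-1$ has norm $O(|\eps|^{1/2})$ with respect to $\|\cdot\|_\eps$, so $T_\eps$ is invertible. The form
\[
 \fA_\eps(\bu,\bv)=\eps\,(\fq_\eps-z\fm_\eps)(T_\eps\bu,T_{\bar\eps}\bv)
\]
is holomorphic in $\eps$. The bound $\|\tilde w\|_Y\le C\|w\|_Y$ shows that $\fb(P\bu,P\bv)$ is $O(1)$. Hence \eqref{Expansion} gives
\[
 \fA_\eps=\fb+\eps(\fa+i\fm_0)+\eps^2\ft+O(|\eps|^{3/2}).
\]
By the Cauchy estimate on a disc of radius $|\eps|/2$,
\[
 \partial_\eps\fA_\eps=\fa+i\fm_0+2\eps\ft+O(|\eps|^{1/2}).
\]
In view of \eqref{Coercive}, we have $\Re\partial_\eps\fA_\eps[\bu]\ge c\|\bu\|_\delta^2$ in $D_\delta$. For real $\eps$ we have $\Im\fA_\eps[\bu]=\eps\,\fm_\eps[T_\eps\bu]\ge0$. Integration along vertical segments therefore yields
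\begin{equation}\label{Dissip}
 \Im\fA_\eps[\bu]\ge c\,\Im\eps\,\|\bu\|_\delta^2
 \qquad\text{in }D_\delta^+=D_\delta\cap\{\Im\eps\ge0\}.
\end{equation}
Thus $\fA_\eps$ defines an isomorphism of $X$ onto its antidual for every $\eps\in D_\delta^+$. For $\Im\eps>0$ this is the Lax--Milgram lemma, and for real $\eps$ it follows from the solvability of \eqref{EqY}.

Let $\ell$ be a fixed functional with $|\ell(\bv)|\le\eta\|\bv\|_\delta$. Define $\bu_\eps$ by $\fA_\eps(\bu_\eps,\cdot)=\ell$. The function
\[
 \Gamma(\eps)=\Im\ell(\bu_\eps)=\Im\fA_\eps[\bu_\eps]
\]
is continuous and nonnegative on $D_\delta^+$ and harmonic inside. At the point $\eps_*=(3+i)\delta/2$, inequality \eqref{Dissip} gives $\|\bu_{\eps_*}\|_\delta\le C\eta/\delta$, and so $\Gamma(\eps_*)\le C\eta^2/\delta$. The Poisson kernel of $D_\delta^+$ with pole $\eps_*$ is at least $c/\delta$ on $[\delta,2\delta]$. Consequently
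\[
 \frac1\delta\int_\delta^{2\delta}\eps\,\fm_\eps[T_\eps\bu_\eps]\,d\eps
 =\frac1\delta\int_\delta^{2\delta}\Gamma(\eps)\,d\eps\le C\Gamma(\eps_*)\le\frac{C\eta^2}\delta .
\]
In other words,
\begin{equation}\label{FixedL}
 \frac1\delta\int_\delta^{2\delta}\fm_\eps\big[\eps T_\eps\fA_\eps^{-1}\ell\big]\,d\eps\le C\eta^2 .
\end{equation}

Now let $\tilde\ell_\eps(\bv)=\ell_\eps(T_{\bar\eps}\bv)$. This family is holomorphic and bounded by $C\eta$ on $D_\delta$. For $\eps\in[\delta,2\delta]$,
\[
 \by_\eps=\eps T_\eps\fA_\eps^{-1}\tilde\ell_\eps
 =\frac1{2\pi i}\oint_{\partial D_\delta}\eps T_\eps\fA_\eps^{-1}\tilde\ell_\zeta\,\frac{d\zeta}{\zeta-\eps}.
\]
Here $|\zeta-\eps|\ge\delta/2$. It remains to apply Minkowski's inequality and \eqref{FixedL} with $\ell=\tilde\ell_\zeta$.
\end{proof}

\subsection{Quasimodes of $H_\eps$}
Proposition~\ref{PropAverage} lets us work with approximate solutions whose residual is small only in the dual of the energy norm. These exist without any assumption on $Z$.

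\begin{lem}\label{LemQuasi}
Let $f\in L^2(\Real^d)$, $u=(\cH-z)^{-1}f$, $\bu=(u,u^-h)$ and $\eta>0$. For all sufficiently small $\delta$ there are $\bu^\delta,\bu^1\in X$ such that $\bu_\eps=\bu^\delta+\eps\bu^1$ satisfies
\[
 \|\bu_\eps-\bu\|_0\le C\eta,\qquad
 \Big|(\fq_\eps-z\fm_\eps)(\bu_\eps,\bv)-\int f\bar v\,dx\Big|\le C\eta\|\bv\|_\delta
\]
for all $\eps\in D_\delta$ and $\bv\in X$. Here $v$ is the first component of $\bv$, and $C$ is independent of $\eta$.
\end{lem}
\begin{proof}
The functional $\ell(\bv)=\int f\bar v\,dx-(\fq_0-z\fm_0)(\bu,\bv)$ is bounded on $X_0$. By Lemma~\ref{LemKernel} it vanishes on $N$. Since $N$ is the common kernel of the functionals $\fb(\bu^1,\cdot)$, $\bu^1\in X$, the Hahn--Banach theorem provides $\bu^1\in X$ such that
\[
 |\fb(\bu^1,\bv)-\ell(\bv)|\le\eta\|\bv\|_0 .
\]

Apply Lemma~\ref{LemPolar} to $\Sigma_0$ and $(u^-,u^+)$, and extend the change of the traces by $E$. We obtain $\hat\bu=(\hat u,gh)\in N$ with $\|\hat\bu-\bu\|_0\le\eta$ and with $g=\hat u^-$ vanishing near $\Sigma_0$. Take a real $\psi\in C_0^\infty(\Sigma\setminus\Sigma_0)$ equal to $1$ on $\supp g$. The functions $\psi h$, $\psi\theta$ and $p=\psi\beta$ are Lipschitz in $s$, and $pg=0$.

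Let $S_\delta=(1-\delta^2\Delta_\Sigma)^{-1}$ and $g_\delta=S_\delta g$. Since $g\in W_2^{1/2}(\Sigma)$, the spectral theorem gives $g_\delta\to g$ in $W_2^{1/2}$ and $\delta\|g_\delta\|^2_{W_2^1}\to0$. Define
\[
 \bu^\delta=\Big(\hat u+E\big(\psi(g_\delta-g),\,\psi\theta(g_\delta-g)\big),\ \psi g_\delta h\Big)\in X .
\]
Then $\bu^\delta\to\hat\bu$ in $X_0$ and $\delta\,\ft[\bu^\delta]\to0$. Integration by parts in $n$ gives
\[
 \fb(\bu^\delta,\bv)=\int_\Sigma pg_\delta\,\overline{v^+}\,ds,\qquad pg_\delta=[p,S_\delta]g .
\]

We claim that $\|[p,S_\delta]g\|_{L^2}=o(\delta)$. This is a version of Friedrichs' commutator lemma. We have $[p,S_\delta]=\delta^2S_\delta[-\Delta_\Sigma,p]S_\delta$ and
\[
 \langle[-\Delta_\Sigma,p]g_1,g_2\rangle=\int_\Sigma\nabla p\cdot(g_1\nabla\bar g_2-\bar g_2\nabla g_1)\,ds .
\]
As $\|\nabla S_\delta\|\le1/\delta$, it follows that $\|[p,S_\delta]\|\le C\delta$ in $L^2(\Sigma)$. If $g_1\in W_2^1(\Sigma)$, then $(S_\delta-1)g_1$ and $(S_\delta-1)pg_1$ are $o(\delta)$ in $L^2$, and so is $[p,S_\delta]g_1$. The claim follows by density.

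By \eqref{Expansion}, the residual to be estimated equals
\begin{multline*}
 \eps^{-1}\fb(\bu^\delta,\bv)+\big(\fb(\bu^1,\bv)-\ell(\bv)\big)
 +(\fq_0-z\fm_0)(\bu_\eps-\bu,\bv)\\
 +\eps\,\ft(\bu_\eps,\bv)+O(\delta)\|\bu_\eps\|_\delta\|\bv\|_\delta .
\end{multline*}
The second and third terms are at most $C\eta\|\bv\|_\delta$ for small $\delta$. The other three are $o(1)\|\bv\|_\delta$ as $\delta\to0$.
\end{proof}

\section{Proof of Main Results}

We use the following elementary fact. If $F\ge0$ is measurable and each set $\{F>\eta\}$, $\eta>0$, has density zero at the origin, then $F(\eps)\to0$ along a set of density one. To see this, choose $\delta_k\downarrow0$ fast enough and remove $\{F>1/k\}$ from $[\delta_{k+1},\delta_k)$.

\subsection{Proof of Theorem~\ref{ThmStrong}}
Take $f$, $u$, $\eta$ and $\bu_\eps$ as in Lemma~\ref{LemQuasi}. For $\eps\in[\delta,2\delta]$, let $u_\eps$ be the function represented by $\bu_\eps$. Then $\|u_\eps-u\|_{L^2}\le C\eta$ for small $\delta$, because composition with $\Phi_\eps^{-1}$ tends strongly to the identity and the layer contributes $O(\delta^{1/2})$.

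Let $f_\eps=(f/\det\Phi_\eps')\circ\Phi_\eps^{-1}$, extended by zero to $\omega_\eps$. Then $f_\eps\to f$ in $L^2$, and $\int f\bar v\,dx$ is the scalar product of $f_\eps$ with the function represented by $\bv$. Hence $u_\eps-(H_\eps-z)^{-1}f_\eps$ is the function $y_\eps$ of Proposition~\ref{PropAverage}, with $\ell_\eps$ equal to the residual in Lemma~\ref{LemQuasi}. This residual is holomorphic in $\eps$. Since $\eta$ is arbitrary, we conclude that
\begin{equation}\label{Mean}
 \lim_{\delta\to0}\frac1\delta\int_\delta^{2\delta}\big\|(H_\eps-z)^{-1}f-(\cH-z)^{-1}f\big\|^2\,d\eps=0 .
\end{equation}
Apply the fact above to $F(\eps)=\sum_k2^{-k}\|(H_\eps-z)^{-1}f_k-(\cH-z)^{-1}f_k\|$, where $\{f_k\}$ is an orthonormal basis. The resolvents are uniformly bounded, so they converge strongly at $z$ along a set of density one. They then converge at every nonreal point \cite[Theorem~VIII.19]{RS}. \qed

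\subsection{Proof of Theorem~\ref{ThmNorm}}
Let $d=2$, $R_\eps=(H_\eps-\bar z)^{-1}$ and $R=(\cH-\bar z)^{-1}$. Let $\Xi=(1-\partial_n^2)^{-1/2}$, with Neumann conditions at $n=\pm1$. Consider the operator
\[
 \tau_\delta\bu=(u^-,u^+,\delta^{1/4}\,\Xi w)
\]
from $(X,\|\cdot\|_\delta)$ to $W_2^{-1/4}(\Sigma)^2\oplus L^2(Q)$. Expansion in Fourier modes on $\Sigma$ and in cosines on $\cI$ bounds its Hilbert--Schmidt norm:
\[
 \|\tau_\delta\|_{HS}^2\le C\sum_{k\in\mathbb Z}(1+|k|)^{-3/2}
 +C\sum_{j\ge0}\sum_{k\in\mathbb Z}\frac{\delta^{1/2}}{(1+j^2)(1+\delta k^2)}\le C .
\]
This is the only place where $d=2$ is used.

For $\eps\in[\delta,2\delta)$ with $\delta=2^{-m}$, let $\Theta(\eps)$ be the norm of the map $f\mapsto\tau_\delta\bu$, where $\bu$ represents $R_\eps f$. Write $\|\tau_\delta\bu\|^2=\sum_k|\ell_k(\bu)|^2$ with antilinear functionals $\ell_k$ satisfying $\sum_k\|\ell_k\|^2\le C$. Let $y_{\eps,k}$ be the function given by \eqref{EqY} with the right-hand side $\ell_k$. Taking $\bv=\bu$ in \eqref{EqY}, we get $\ell_k(\bu)=(y_{\eps,k},f)_{L^2}$. So $\Theta(\eps)^2\le\sum_k\|y_{\eps,k}\|^2$, and Proposition~\ref{PropAverage} yields
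\[
 \frac1\delta\int_\delta^{2\delta}\Theta(\eps)^2\,d\eps\le C .
\]
Let $\cE_L$ be the part of the set from Theorem~\ref{ThmStrong} on which $\Theta\le L$. Its complement has upper density at most $C/L^2$. It suffices to prove that $\|R_\eps-R\|\to0$ along $\cE_L$ for each $L$. Indeed, every set $\{\|R_\eps-R\|>\eta\}$ then has density zero.

Let $\eps\to0$ along a sequence in $\cE_L$, and let $\|f_\eps\|\le1$. We must show that $g_\eps=(R_\eps-R)f_\eps\to0$. Since $R_\eps^*\to R^*$ strongly, $g_\eps\to0$ weakly. We first prove that $y=R_\eps f_\eps$ is precompact in $L^2(\omega)$.

Let $(u,w)$ represent $y$. From $\|y\|\le1$ and $|V_\eps|\le C\eps^{-2}$ we obtain $\|y\|_\cW\le C/\eps$. Hence
\[
 \|u\|_\cW\le C\eps^{-1},\qquad\|w\|_Y\le C\eps^{-1/2}.
\]
In the layer this gives
\[
 \|y\|^2_{L^2(\omega_\eps)}\le C\eps\|w\|^2_{L^2(Q)}\le C\eps\,\|\Xi w\|_{L^2(Q)}\|w\|_Y\le CL\eps^{1/4}\to0 .
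\]

Outside the layer, write $u=u_0+E(u^-,u^+)$. The function $u_0$ has zero traces, and the two terms are orthogonal in $\cW$. Test the equation for $y$ with $(u_0,0)\in X$. Only the exterior part of the form appears, and we get
\[
 \|u_0\|_\cW^2\le C\big(1+\eps\|u\|_\cW\big)\|u_0\|_\cW\le C\|u_0\|_\cW .
\]
So $u_0$ is precompact in $L^2(\omega)$. The traces $u^\pm$ are bounded by $L$ in $W_2^{-1/4}(\Sigma)$, hence precompact in $W_2^{-1/2}(\Sigma)$. By \eqref{Poisson}, $E(u^-,u^+)$ is precompact in $L^2$. Therefore $u$, and with it $y$, is precompact in $L^2(\omega)$.

The functions $Rf_\eps$ are bounded in $\cW$ and so are also precompact in $L^2(\omega)$. Thus $g_\eps\to0$ in $L^2(\omega)$. Finally, put $\chi_1=1-\chi(r)$ in $\omega$ and $\chi_1=1$ elsewhere. For small $\eps$ we have $(-\Delta+W-\bar z)g_\eps=0$ on $\supp\chi_1$. Testing with $\chi_1^2g_\eps$ and taking real parts, we find
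\[
 \lambda\|\chi_1g_\eps\|^2\le\|g_\eps\nabla\chi_1\|^2\to0 .
\]
Hence $g_\eps\to0$ in $L^2(\Real^2)$. \qed

\subsection{Proof of Theorem~\ref{ThmSharp}\,(i)}
It is enough to construct, for each $u$ in a core of $\cH$, functions $u_\eps\in\dom H_\eps$ with $u_\eps\to u$ and $H_\eps u_\eps\to\cH u$ in $L^2$. The construction follows \cite[Section~4]{G}. In both cases $\cH$ corresponds to a regular elliptic boundary problem. So the functions of $\dom\cH$ that are smooth in $\omega$ up to $\Sigma$ from either side form a core.

For such $u$ put $v_0=u^-h$. We look for a smooth solution of
\begin{equation}\label{V1}
 -\partial_n^2v_1+Vv_1=-(\kappa\partial_n+U)v_0,\qquad\partial_nv_1(\cdot,\pm1)=\partial_\nu u^\pm .
\end{equation}
If $Z=\Sigma$, we solve the equation with the Cauchy data $v_1=0$, $\partial_nv_1=\partial_\nu u^-$ at $n=-1$. Multiplication by $h$ and integration give $\theta\,\partial_nv_1(\cdot,1)-\partial_\nu u^-=\Upsilon u^-$. By \eqref{Conds}, the condition at $n=1$ holds as well.

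If $Z$ is polar, then it has measure zero, so $\cH=\cD$ and $v_0=0$. By Lemma~\ref{LemPolar} and mollification, $C_0^\infty(\Sigma\setminus Z)$ is dense in $W_2^{1/2}(\Sigma)$. The normal derivatives have a bounded lifting from $W_2^{1/2}$ to functions of $W_2^2(\omega\setminus\Sigma)$ with zero traces and compact support in $\omega$, and it preserves smoothness. We therefore still have a core if we require $\partial_\nu u^\pm$ to vanish near $Z$. Problem \eqref{V1} is uniquely solvable for $s\notin Z$. Its solution is smooth and vanishes near $Z$.

Consider the function equal to $u$ outside $\omega_\eps$ and to $(v_0+\eps v_1)(s,r/\eps)$ inside. In the layer,
\[
 -\Delta+V_\eps=\eps^{-2}(-\partial_n^2+V)+\eps^{-1}(\kappa\partial_n+U)+O(1),
\]
where $O(1)$ is a differential operator in $(s,n)$ with bounded coefficients. So the image of our function is bounded in $\omega_\eps$, and its $L^2(\omega_\eps)$-norm is $O(\eps^{1/2})$. At $r=\pm\eps$, the differences $j_0^\pm$, $j_1^\pm$ between the outer and inner values of the function and of its $r$-derivative are $O(\eps)$ in $C^2(\Sigma)$. Subtracting $(j_0^\pm+(r\mp\eps)j_1^\pm)\chi(r)$ in the regions $\pm r>\eps$ gives the required $u_\eps$. \qed

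\subsection{Proof of Theorem~\ref{ThmSharp}\,(ii)}
We will build a function $u_*$ that is almost a bound state of $H_\eps$ for a sequence $\eps\to0$, at an energy below the spectrum of $\cH$. It comes from the equilibrium measure of $K$.

Let $\Lambda_0=(1-\Delta_\Sigma)^{1/2}$, and norm $W_2^{1/2}(\Sigma)$ by $\langle\Lambda_0v,v\rangle^{1/2}$. The semigroup $e^{-t\Lambda_0}$ is subordinate to $e^{t(\Delta_\Sigma-1)}$. So it preserves positivity, and $e^{-t\Lambda_0}1=e^{-t}$. Let $O_k$ be the open $1/k$-neighbourhood of $K$ in $\Sigma$.

\begin{lem}\label{LemEquil}
There are $\mu\in W_2^{-1/2}(\Sigma)\setminus W_2^{1/2}(\Sigma)$ and nonnegative $g_k\in C_0^\infty(O_{k-1})$ such that $g_k\to\mu$ in $W_2^{-1/2}(\Sigma)$ and $|\Lambda_0g_k|\le2$ on $K$.
\end{lem}
\begin{proof}
Let $e_k$ have the least norm among the functions $v\in W_2^{1/2}$ with $v\ge1$ a.e.\ on $O_k$. As usual for equilibrium potentials \cite[Section~2.1]{FOT}, we have $0\le e_k\le1$ and $e_k=1$ on $O_k$, and $\mu_k=\Lambda_0e_k$ is a positive measure supported in $\overline O_k$. By the parallelogram law, $e_k$ converges in $W_2^{1/2}$ to a function $e$. This function is not zero because $\capa K>0$. Hence $\mu_k\to\mu=\Lambda_0e\ne0$ in $W_2^{-1/2}$, and $\supp\mu\subset K$.

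Observe that $\Lambda_0\mu_k=(1-\Delta_\Sigma)e_k=1$ in $O_k$. Take a nonnegative $\psi\in C_0^\infty(O_{k-1})$ equal to $1$ near $\overline O_k$, and let $t\to0$. By the off-diagonal decay of the heat kernel, $(1-\psi)e^{t\Delta_\Sigma}\mu_k\to0$ in $C^\infty(\Sigma)$, and
\[
 \Lambda_0e^{t\Delta_\Sigma}\mu_k=e^{t\Delta_\Sigma}\Lambda_0\mu_k\to1
\]
uniformly on $K$. So we can take $g_k=\psi e^{t\Delta_\Sigma}\mu_k$ with $t=t_k$ small enough.

Suppose that $\mu\in W_2^{1/2}$. Then $\mu=\lim_{t\to0}t^{-1}(e-e^{-t\Lambda_0}e)$ in $L^2$. Since $e=1$ a.e.\ on $K$ and $e^{-t\Lambda_0}e\le e^{-t}$, we get $\mu\ge1$ a.e.\ on $K$. Therefore the indicator of $K$, which equals $\min(\mu,1)$, belongs to $W_2^{1/2}(\Sigma)$.

A measurable function $F$ on a domain in $\Real^m$ with $\iint|F(x)-F(y)|\,|x-y|^{-m-1}\,dx\,dy<\infty$ is constant a.e.\ \cite{Brezis}. For an indicator, this integral is the squared $W_2^{1/2}$-seminorm. As $\Sigma$ is connected, either $K$ or $\Sigma\setminus K$ has measure zero. The first case gives $\mu=0$ and the second gives $K=\Sigma$. Both are excluded.
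\end{proof}

Fix a nonzero $a_*\in\mathcal R$, see Remark~\ref{RemRes}. From now on $h$ and the constant $\theta\ne0$ correspond to the profile $a_*V_0$, and $\Upsilon_0=\frac12(\theta^2-1)\kappa$. We have
\[
 m_*:=\int_\cI V_0h^2\,dn=-a_*^{-1}\int_\cI h'^2\,dn\ne0 .
\]
For a measurable set $F\subset\Sigma$ and a bounded real function $\alpha$, let $\cH_{F,\alpha}$ be the operator associated with the form
\[
 \fh_\alpha[u]=\int_{\Real^d\setminus\Sigma}\big(|\nabla u|^2+W|u|^2\big)\,dx+\int_\Sigma(\Upsilon_0+\alpha)|u^-|^2\,ds
\]
on the functions $u\in\cW$ with $u^+=\theta u^-$ and with $u^-=0$ a.e.\ off $F$. Choose $\lambda_*>0$ such that $\fh_0[u]+\lambda_*\|u\|^2\ge\frac12\|u\|_\cW^2$ on $\cW$. Then
\begin{equation}\label{Below}
 \cH_{F,0}\ge-\lambda_*+\tfrac12\qquad\text{for all }F .
\end{equation}

\begin{lem}\label{LemBound}
There is a nonzero $u_*\in L^2(\Real^d)$ with the following property. For every open $O\supset K$ and $\eta>0$ there are an open set $F$, with $K\subset F\subset\overline F\subset O$ and $|\partial F|=0$, and a function $\alpha\in C_0^\infty(F\setminus K)$, such that $\cH_{F,\alpha}u=-\lambda_*u$ for some $u$ with $\|u-u_*\|<\eta$.
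\end{lem}
\begin{proof}
Changing the sign of functions in $\Omega^+$ if necessary, we may assume that $\theta>0$. Let $\cP g=E_{\lambda_*}(g,\theta g)$ and
\[
 \Lambda g=\partial_\nu(\cP g)^--\theta\,\partial_\nu(\cP g)^++\Upsilon_0g .
\]
Then $\langle\Lambda g,g\rangle$ is the minimum of $\fh_0[u]+\lambda_*\|u\|^2$ over $u$ with the traces $g$, $\theta g$. So this form is coercive on $W_2^{1/2}$ and does not increase when $g$ is replaced by $|g|$. Each Dirichlet-to-Neumann map is a classical pseudodifferential operator with principal symbol $|\xi|$ \cite[Chapter~7, \S11]{Taylor}. Hence $\Lambda-(1+\theta^2)\Lambda_0$ has order zero.

Let $\tilde g_k$ minimize $\langle\Lambda v,v\rangle$ among the $v\in W_2^{1/2}$ equal to $g_k$ a.e.\ off $K$. If $\phi\in W_2^{1/2}$ vanishes a.e.\ off $K$, then by Lemma~\ref{LemEquil}
\[
 |\langle\Lambda g_k,\phi\rangle|\le C\|\phi\|_{L^2}+C\|g_k\|_{W_2^{-1/2}}\|\phi\|_{W_2^{1/2}}\le C\|\phi\|_{W_2^{1/2}} .
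\]
Taking $\phi=\tilde g_k-g_k$, for which $\langle\Lambda\tilde g_k,\phi\rangle=0$, we see that $\tilde g_k-g_k$ is bounded in $W_2^{1/2}$. Along a subsequence, $\tilde g_k$ therefore converges in $W_2^{-1/2}$ to $\mu+\phi_*$ with $\phi_*\in W_2^{1/2}$. This limit is not zero, because $\mu\notin W_2^{1/2}$. By \eqref{Poisson}, $\cP\tilde g_k$ converges in $L^2$ to a function $u_*\neq0$.

Given $O$ and $\eta$, fix $k$ so large that $\supp g_k\subset O$, $\tilde g_k\ne0$ and $\|\cP\tilde g_k-u_*\|<\eta$. Choose an open $F\supset K\cup\supp g_k$ with $\overline F\subset O$ and $|\partial F|=0$. Let $\phi_j\in C_0^\infty(F\setminus K)$ be nonnegative and increase to $+\infty$ at each point of $F\setminus K$. Let $v_j$ be the unique minimizer of
\[
 \langle\Lambda v,v\rangle+\int_\Sigma\phi_j|v-g_k|^2\,ds
\]
among the $v\in W_2^{1/2}$ vanishing a.e.\ off $F$. Since $g_k\ge0$, passing to $|v_j|$ does not increase this functional. So $v_j\ge0$.

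Comparison with $\tilde g_k$ shows that the minimum is at most $\langle\Lambda\tilde g_k,\tilde g_k\rangle$. Hence $v_j$ is bounded in $W_2^{1/2}$. Every weak limit point equals $g_k$ a.e.\ off $K$ and has energy at most that of $\tilde g_k$, so it is $\tilde g_k$. We fix $j$ such that $v_j\ne0$ and $u=\cP v_j$ satisfies $\|u-u_*\|<\eta$.

In $F$ we have $\Lambda v_j+\phi_jv_j=\phi_jg_k$, so $v_j$ is smooth there. By the strong maximum principle, $u>0$ in $\Omega^\pm$. If $v_j(s)=0$ at some $s\in F$, then Hopf's lemma gives $\Lambda v_j(s)<0$, whereas the equation gives $\Lambda v_j(s)\ge0$. Thus $v_j>0$ in $F$, and
\[
 \alpha=\phi_j\,(1-g_k/v_j)\in C_0^\infty(F\setminus K).
\]
The Euler equation now reads $\langle\Lambda v_j,\phi\rangle+\int_\Sigma\alpha v_j\bar\phi\,ds=0$ for all $\phi\in W_2^{1/2}$ vanishing a.e.\ off $F$. This says that $\cH_{F,\alpha}u=-\lambda_*u$.
\end{proof}

We finish the proof by a category argument. Let $\varrho$ be the distance from $a_*$ to the rest of $\mathcal R$. Let $\cA$ be the set of real functions $a$ in the closure of $a_*+C_0^\infty(\Sigma\setminus K)$ in $C^\infty(\Sigma)$ that satisfy $\max|a-a_*|<\varrho$. It is an open subset of a complete metric space, hence a Baire space. For $a\in\cA$, denote by $H_\eps^a$ the operator with $V=aV_0$ and $U=0$. Its resonance set is $Z=\{a=a_*\}\supset K$, and its model operator is $\cH_{Z,0}$.

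Let $\mathcal G_k$ be the set of $a\in\cA$ such that
\begin{equation}\label{Gk}
 \big\|(H^a_\eps-i)^{-1}u_*+(\lambda_*+i)^{-1}u_*\big\|<1/k
\end{equation}
for some $\eps<1/k$. This set is open. To show that it is dense, it suffices to approximate a function $a\in\cA$ that equals $a_*$ on an open set $O\supset K$. Take $F$ and $\alpha$ from Lemma~\ref{LemBound} with $\eta=1/(4k)$. Then
\[
 \big\|(\cH_{F,\alpha}-i)^{-1}u_*+(\lambda_*+i)^{-1}u_*\big\|<1/(2k).
\]
Let $\psi\ge0$ be a smooth function that vanishes exactly on $\overline F$. The sets $\{a+t\psi=a_*\}\setminus\overline F$ are disjoint for different $t$. So there are arbitrarily small $t$ for which $\{a+t\psi=a_*\}$ coincides with $F$ up to a null set. For such $t$ put
\[
 a_\eps=a+t\psi+\eps\alpha/m_* .
\]
The operator $H_\eps^{a_\eps}$ has the form \eqref{Veps} with the fixed profiles $V=(a+t\psi)V_0$ and $U=\alpha V_0/m_*$. By Theorem~\ref{ThmStrong}, it converges to $\cH_{F,\alpha}$ along a set of density one. Hence $a_\eps\in\mathcal G_k$ for some arbitrarily small $\eps$, and $\mathcal G_k$ is dense.

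Next, let the compact sets $C_k$ exhaust $\Sigma\setminus K$. Let $\mathcal G_k'$ be the set of $a\in\cA$ with $|a-a_*|+|\nabla a|>0$ on $C_k$. It is open. It is dense by Sard's theorem, since we may add to $a$ a small multiple of a function from $C_0^\infty(\Sigma\setminus K)$ equal to $1$ near $C_k$.

Take $a\in\bigcap_k(\mathcal G_k\cap\mathcal G_k')$. Then $Z\setminus K$ is empty or a submanifold of dimension $d-2$, so it is polar. Suppose that $H^a_\eps$ had a strong resolvent limit as $\eps\to0$. By Theorem~\ref{ThmStrong} this limit would be $\cH_{Z,0}$, and \eqref{Gk} would give $\cH_{Z,0}u_*=-\lambda_*u_*$. This contradicts \eqref{Below}. \qed

\begin{thebibliography}{99}

\bibitem{AH}
Adams, D.~R., Hedberg, L.~I. Function Spaces and Potential Theory. Springer, 1996.

\bibitem{AGS}
Antoine, J.-P., Gesztesy, F., Shabani, J. Exactly solvable models of sphere interactions in quantum mechanics. J. Phys. A, 1987, 20, 3687.

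\bibitem{BEHL}
Behrndt, J., Exner, P., Holzmann, M., Lotoreichik, V. Approximation of Schr\"odinger operators with $\delta$-interactions supported on hypersurfaces. Math. Nachr., 2017, 290, 1215--1248.

\bibitem{BLL}
Behrndt, J., Langer, M., Lotoreichik, V. Schr\"odinger operators with $\delta$ and $\delta'$-potentials supported on hypersurfaces. Ann. Henri Poincar\'e, 2013, 14, 385--423.

\bibitem{Brezis}
Brezis, H. How to recognize constant functions. Connections with Sobolev spaces. Russian Math. Surveys, 2002, 57, 693--708.

\bibitem{CCN}
Chesnel, L., Claeys, X., Nazarov, S.~A. A curious instability phenomenon for a rounded corner in presence of a negative material. Asymptot. Anal., 2014, 88, 43--74.

\bibitem{CAZEG}
Christiansen, P.~L., Arnbak, H.~C., Zolotaryuk, A.~V., Ermakov, V.~N., Gaididei, Y.~B. On the existence of resonances in the transmission probability for interactions arising from derivatives of Dirac's delta function. J. Phys. A, 2003, 36, 7589--7600.

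\bibitem{CH}
Combes, J.-M., Hislop, P.~D. Localization for some continuous, random Hamiltonians in $d$-dimensions. J. Funct. Anal., 1994, 124, 149--180.

\bibitem{ER}
Exner, P., Rohleder, J. Generalized interactions supported on hypersurfaces. J. Math. Phys., 2016, 57, 041507.

\bibitem{FOT}
Fukushima, M., Oshima, Y., Takeda, M. Dirichlet Forms and Symmetric Markov Processes, 2nd ed. De Gruyter, 2011.

\bibitem{G}
Golovaty, Yu. 2D Schr\"odinger operators with singular potentials concentrated near curves. arXiv:2007.10761.

\bibitem{G12}
Golovaty, Yu. Schr\"odinger operators with $(\alpha\delta'+\beta\delta)$-like potentials: norm resolvent convergence and solvable models. Methods Funct. Anal. Topology, 2012, 18, 243--255.

\bibitem{GH}
Golovaty, Yu., Hryniv, R. Norm resolvent convergence of singularly scaled Schr\"odinger operators and $\delta'$-potentials. Proc. Roy. Soc. Edinburgh Sect. A, 2013, 143, 791--816.

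\bibitem{GM}
Golovaty, Yu., Man'ko, S. Solvable models for the Schr\"odinger operators with $\delta'$-like potentials. Ukr. Math. Bull., 2009, 6, 169--203.

\bibitem{Koke}
Koke, C. Large coupling convergence beyond definiteness. arXiv:2601.18055.

\bibitem{LSW}
Lafontaine, D., Spence, E.~A., Wunsch, J. For most frequencies, strong trapping has a weak effect in frequency-domain scattering. Comm. Pure Appl. Math., 2021, 74, 2025--2063.

\bibitem{RS}
Reed, M., Simon, B. Methods of Modern Mathematical Physics I: Functional Analysis. Academic Press, 1980.

\bibitem{SW}
Simon, B., Wolff, T. Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians. Comm. Pure Appl. Math., 1986, 39, 75--90.

\bibitem{Taylor}
Taylor, M.~E. Partial Differential Equations II, 2nd ed. Springer, 2011.

\end{thebibliography}
\end{document}
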